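\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cir}[1]{\langle #1\rangle}
\newcommand{\red}{/\!\!/}
\newcommand{\C}{\mathbb C}
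\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\M}{\mathcal M^*}
\newcommand{\zz}{[\![z]\!]}

\title[Twisted connections, quiver varieties and 3d mirrors]{Twisted irregular connections on $\mathbb P^1$, quiver varieties and 3d mirrors of Argyres--Douglas theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, as a Hamiltonian space, the coadjoint orbit attached to an arbitrary irregular singularity of a linear connection, with any ramification and any number of levels. It is an explicit iterated reduction of symplectic vector spaces and equivariant Slodowy slices. This extends the theorems of Crawley-Boevey, Boalch and Hiroe--Yamakawa to the twisted case: for connections on the trivial bundle with one irregular pole and any number of simple poles, the moduli space is the Nakajima quiver variety of the nonabelian Hodge diagram as soon as the Puiseux exponents satisfy a simple inequality. The inequality holds exactly when the singularity has a linear model, and it cannot be replaced by the absence of negative edges. As an application, for type $A$ Argyres--Douglas data of any slope, we prove that this moduli space is the Higgs branch of the 3d mirror quiver.
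\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
This article is about the geometric meaning of the diagrams attached to irregular connections on the Riemann sphere.

\subsubsection{Additive moduli spaces and quiver varieties}
Among the connections on $\mathbb P^1$ with given formal data, those whose underlying bundle is trivial form an open part. Their moduli space $\M$, the \emph{additive moduli space}, is a Hamiltonian reduction of a product of coadjoint orbits \cite{Bo01}. When all poles are simple, Crawley-Boevey \cite{CB1} identified $\M$ with a Nakajima quiver variety \cite{Na}. Suppose now that one pole is irregular but \emph{untwisted}, so that the exponential factors involve no fractional powers. Then $\M$ is again a quiver variety. Boalch conjectured this and proved it for poles of order at most three \cite{Bo08,Bo12}, and Hiroe--Yamakawa \cite{HY} proved it in general; see \cite{Hi} for several untwisted poles. These theorems explain why graphs and their Weyl groups govern the subject.

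\subsubsection{Diagrams in the twisted case}
Boalch--Yamakawa \cite{BY} and Dou\c cot \cite{D21} have attached a \emph{nonabelian Hodge diagram} to every connection on $\mathbb P^1$, twisted or not. It is invariant under the Fourier transform, and its Cartan matrix computes the dimension of the moduli space. Its edges may however have negative multiplicities. Even when they do not, to our knowledge its relation with quiver varieties in the twisted case has been limited to this dimension count and to examples. The untwisted proofs start by diagonalizing the leading coefficient of the connection, and for a twisted pole this coefficient can be nilpotent.

The closest results in the twisted case concern singularities with a single slope. Bremer--Sage \cite{BS} constructed the symplectic moduli spaces using parahoric filtrations, existence problems were solved in \cite{KLMNS,JY}, and the homogeneous moduli spaces were studied in \cite{BBMY}.

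\subsubsection{3d mirrors}
A type $A$ Argyres--Douglas theory is specified by formal data with one irregular pole, usually twisted, and one simple pole. Dou\c cot \cite{D26} interpreted the dualities of \cite{BMSSS} by Fourier transforms. He also found in each orbit a distinguished diagram $\Gamma_+$ without negative edges, and observed that it is the quiver proposed by physicists for the 3d mirror \cite{Xie,BMSSS}. This is an equality of graphs. Mirror symmetry suggests an isomorphism of spaces: the Higgs branch of the mirror, which is the quiver variety of $\Gamma_+$, should be the additive moduli space of the original data.

\subsection{Main results}
We describe all twisted singularities, determine which of them are given by quivers, and prove this prediction.

\subsubsection{A normal form for every irregular singularity}
Let $\Theta=\sum_i d_i\cir{q_i}$ be an irregular class of rank $N$ at $x=\infty$, and put $G=\GL_N$, $H=\prod_i\GL_{d_i}$. The polar parts of connections with class $\Theta$ are encoded by a Hamiltonian $G\times H$-variety $\tO(\Theta)$, the \emph{extended orbit}. Its reductions by $H$ are the coadjoint orbits used to build $\M$ (\S\ref{sec:setup}).

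Let $k=s/r>0$, in lowest terms, be the largest degree of the $q_i$. Group the $q_i$ according to their coefficient $c$ of $x^k$, taken up to $r$-th roots of unity. Deleting the term $cx^k$ from the members of a group gives a simpler class $\Theta_c$, in the variable $x^{1/r}$ if $c\ne0$ and in $x$ if $c=0$. Let $E_c$ be a vector space of dimension $\rk\Theta_c$, and let $G'=\prod_c\GL(E_c)$. It embeds in $G$ through $\C^N=E_0\oplus\bigoplus_{c\neq0}E_c\otimes\C^r$. Write
\begin{equation}\label{eq:euclid}
r=\kappa s+\rho,\qquad 1\le\rho\le s .
\end{equation}
Let $f$ be a nilpotent matrix which vanishes on $E_0$ and acts on each factor $\C^r$ with $\rho$ Jordan blocks of size $\kappa+1$ and $s-\rho$ blocks of size $\kappa$. Thus $f=0$ if and only if $k\ge1$. Let $\cS_f\subset\mathfrak{gl}_N$ be its Slodowy slice, so that $G\times\cS_f$ is a symplectic subvariety of $T^*G$. Finally let $\bS=\bigoplus_{c,c'}\Hom(E_{c'},E_c)^{\oplus b_{cc'}}$, where for distinct nonzero $c,c'$
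\begin{equation}\label{eq:b}
b_{cc'}=\rho(s-\rho),\quad b_{cc}=(\rho-1)(s-\rho-1),\quad b_{c0}=b_{0c}=\max(s-r,0),\quad b_{00}=0 .
\end{equation}
This is a symplectic representation of $G'$.

\begin{theorem}[\S\ref{sec:step}]\label{thm:A}
For every irregular class $\Theta\ne N\cir0$ there is an isomorphism of Hamiltonian $G\times H$-varieties
\[
\tO(\Theta)\;\cong\;\Big((G\times\cS_f)\times\bS\times\prod_c\tO(\Theta_c)\Big)\red G' .
\]
\end{theorem}

Since $\tO(N\cir 0)=T^*G$, iterating the theorem determines every extended orbit. It therefore describes the additive moduli spaces on $\mathbb P^1$ with any number of irregular poles. It also explains the negative edges of the diagrams: they are contributed by the nilpotent orbits of the elements $f$ (Proposition~\ref{prop:edges}).

\subsubsection{Twisted quiver varieties}
Write an exponential factor as $q=\sum_jc_jx^{k_j}$, with $k_1>k_2>\dots>0$ and $c_j\ne0$.

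\begin{definition}
We say that $q$ is \emph{steep} if $n_jk_j\ge1$ for all $j$, where $n_j$ is the least common denominator of $k_1,\dots,k_{j-1}$ and $n_1=1$. An irregular class is steep if all its exponential factors are.
\end{definition}

Untwisted classes are steep. So are $x^{s/r}$ for $s>r$, and $x^{5/2}+x^{3/4}$, but $x^{5/2}+x^{1/4}$ is not.

\begin{theorem}[\S\ref{sec:diagrams}]\label{thm:B}
The following are equivalent:
\begin{enumerate}
\item $\Theta$ is steep;
\item $\tO(\Theta)\cong T^*G\times\mathbb V$ as Hamiltonian $G\times H$-varieties, for some symplectic representation $\mathbb V$ of $H$.
\end{enumerate}
Assume they hold, and consider connections with class $\Theta$ at infinity and any number of simple poles elsewhere. Then their nonabelian Hodge diagram $\Gamma$ has no negative edges or loops, and $\M$ is isomorphic, as a Poisson variety, to the Nakajima quiver variety $\mathfrak M_\lambda(\Gamma,\mathbf d)$.
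\end{theorem}

Here $\mathbf d$ is the dimension vector of the diagram, and $\lambda$ is read from the eigenvalues of the residues. It is not enough that $\Gamma$ be an honest graph. For $x^{5/2}+x^{1/4}$ the diagram is one vertex with three loops, whose quiver variety is $\C^6$, while $\M$ has the homotopy type of a $3$-sphere (Example~\ref{ex:counter}).

\subsubsection{3d mirrors as moduli spaces of connections}
Argyres--Douglas data of slope less than one are not steep, and their own diagram has negative edges. Theorem~\ref{thm:A} still applies. Combined with Maffei's description of Slodowy slices, it gives the following.

\begin{theorem}[Theorem~\ref{thm:AD}]\label{thm:C}
For formal data of standard Argyres--Douglas type $A$, of any slope, $\M$ is isomorphic to the Nakajima quiver variety of the 3d mirror quiver $\Gamma_+$.
\end{theorem}

No Fourier transform is used. The two legs of the mirror quiver appear as the two halves of a single chain, separated by the sizes $\kappa$ and $\kappa+1$ of the Jordan blocks of $f$.

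\subsubsection{Method}
We grade the loop algebra so that the leading term becomes homogeneous and semisimple, as in \cite{BS}, and we pass to its centralizer, as in Boalch's fission \cite{Bo14}. The splitting is then given by a graded version of the Marle--Guillemin--Sternberg normal form \cite{Mar,GS}, proved by Moser's method \cite{Mo}; compare \cite{Lo06}. The main difficulty is that the lower order terms force us to work equivariantly under a non-reductive group. The invariant complement needed for this is found in Lemma~\ref{lem:structure}.

\subsection*{Outlook}
Our results concern the open part $\M$ and its complex symplectic structure. We prove nothing about its complement, nor about the expected convergence of the Hitchin metric to the metric of the quiver variety. It would be interesting to know whether Theorem~\ref{thm:A} extends to other structure groups.

\subsection*{Structure of the article}
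Section~\ref{sec:setup} defines extended orbits and additive moduli spaces. Section~\ref{sec:darboux} contains the equivariant Darboux theorem, and Section~\ref{sec:step} the proof of Theorem~\ref{thm:A}. Diagrams are treated in Section~\ref{sec:diagrams}, and Argyres--Douglas theories in Section~\ref{sec:AD}.

\section{Irregular classes and additive moduli spaces}\label{sec:setup}

\subsection{Hamiltonian conventions}
For a group $A$ with Lie algebra $\mathfrak a$, we give $T^*A=A\times\mathfrak a^*$ the form $d\langle\eta,a^{-1}da\rangle$. The left action has moment map $\mathrm{Ad}^*_a\eta$. The right action $b\cdot(a,\eta)=(ab^{-1},\mathrm{Ad}_b^*\eta)$ has moment map $-\eta$. We write $Y\red A$ for the quotient of the zero level of the moment map. It is a geometric quotient for the free actions below, and the reduced affine quotient when $A$ is reductive and $Y$ is affine. When a group fixes a given base point, its moment map is normalized to vanish there.

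For $B\subset A$ and a Hamiltonian $B$-variety $Z$, put $\Ind_B^AZ=(T^*A\times Z)\red B$. For a Hamiltonian $A$-variety $Y$ we have
\begin{equation}\label{eq:frobenius}
(Y\times\Ind_B^AZ)\red A=(Y\times Z)\red B .
\end{equation}

\subsection{The graded loop algebra}
Put $z=1/x$. Let $\Theta=\sum_id_i\cir{q_i}$, where $q_i\in x^{1/r_i}\C[x^{1/r_i}]$, the ramification order $r_i$ is minimal, and the Galois orbits $\cir{q_i}$ are distinct. With $V_i=\C^{d_i}$, set
\[
\mathcal V=\bigoplus_iV_i\otimes\C(\!(z^{1/r_i})\!),\qquad E=\bigoplus_i\bigoplus_{0\le a<r_i}V_i\,z^{a/r_i}.
\]
Then $\mathcal V=E(\!(z)\!)$. Let $G=\GL(E)$ and $H=\prod\GL(V_i)\subset G$, with Lie algebras $\g$ and $\h$. We identify $\g^*$ with $\g$ by the trace of $E$, and $\h^*$ with $\h$ by the traces of the $V_i$.

An element of $\fL=\g(\!(z)\!)=\End_{\C(\!(z)\!)}\mathcal V$ has \emph{degree} $d\in\mathbb Q$ if it raises the exponent of $z$ by $d$. For a graded subspace $\mathfrak a$, we write $\mathfrak a_d$, $\mathfrak a_{>0}$, $\mathfrak a_{(0,k)}$ and so on for its parts in the indicated degrees. The degrees of $\g$ lie in $(-1,1)$, so
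\begin{equation}\label{eq:split}
\fL_{>0}=\g_{>0}\oplus z\g\zz,\qquad \fL_0=\g_0,\qquad \fL_{<0}=\g_{<0}\oplus x\g[x].
\end{equation}
The constant term $\langle X,Y\rangle$ of $\tr(XY)$ is an invariant form which pairs $\fL_d$ perfectly with $\fL_{-d}$. Put
\[
\fn=\fL_{>0},\qquad \fu=\g_{>0},\qquad \cN=\exp\fn,\qquad U=\exp\fu .
\]
Then $\fn^*=\fL/\fL_{\ge0}$ and $\g\zz^*=\g[x]$. The \emph{polar part} of $\xi\in\fL$ is its component in $\g[x]$.

\subsection{Extended orbits}
Let $Q\in\fL_{<0}$ act on the $i$-th summand of $\mathcal V$ as multiplication by $x\,dq_i/dx$. Let $\Omega(\Theta)\subset\fn^*$ be the coadjoint orbit of $Q$ under $\cN$. It is finite dimensional. The group $H$ acts on it and fixes $Q$, with moment map $\nu(nQn^{-1})=(nQn^{-1})|_\h$.

\begin{definition}
The extended orbit is $\tO(\Theta)=\Ind_U^G\Omega(\Theta)$.
\end{definition}

Since $G\zz=G\cN$ and $G\cap\cN=U$, we also have
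\[
\tO(\Theta)=\Ind_\cN^{G\zz}\Omega(\Theta)=\big\{(g,\xi)\in G\zz\times\g[x]\;:\;\xi|_\fn\in\Omega(\Theta)\big\}/\cN .
\]
The moment map of $G\zz$ is the polar part of $g\xi g^{-1}$. The group $H$ acts freely by $(g,\xi)\mapsto(gh^{-1},h\xi h^{-1})$, with moment map $\mu_H=\nu(\xi|_\fn)-\xi|_\h$.

Let $D$ be the natural action of $x\,d/dx$ on the Puiseux series in $\mathcal V$. For $R=(R_i)\in\h$, consider the normal form
\[
\nabla_R=D-Q-\textstyle\bigoplus_iR_i/r_i .
\]
We call $R$ \emph{non-resonant} if no two eigenvalues of the same $R_i$ differ by a nonzero integer. By the Turrittin--Levelt theorem, every formal connection of class $\Theta$ is isomorphic to such a $\nabla_R$. In the trivialization $\mathcal V=E(\!(z)\!)$ we have $D=x\partial_x-\delta$, where $\delta\in\g_0$ acts on $V_iz^\beta$ by $\beta$. So $\nabla_R=x\partial_x-\xi_R$ with $\xi_R=Q+\delta+\bigoplus R_i/r_i$. Note that $\delta|_\h$ is the central element $\epsilon=\big(\tfrac{r_i-1}2\big)_i$. A connection $x\partial_x-\xi$ has \emph{formal type} $(\Theta,R)$ if it is gauge equivalent to $\nabla_R$ under $G\zz$.

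\begin{lemma}\label{lem:formal}
Let $R$ be non-resonant, with adjoint orbit $\cO_\infty\subset\h$. Let $O_R\subset\g[x]$ be the coadjoint orbit of the polar part of $\xi_R$ under $G\zz$.
\begin{enumerate}
\item $x\partial_x-\xi$ has formal type $(\Theta,R)$ if and only if the polar part of $\xi$ lies in $O_R$.
\item $O_R\cong\big(\tO(\Theta)\times(\cO_\infty+\epsilon)\big)\red H$ as Hamiltonian $G$-varieties.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the following claim. If $\xi|_\fn\in\Omega(\Theta)$ and $\xi|_\h-\nu(\xi|_\fn)=R+\epsilon$, then $x\partial_x-\xi$ is gauge equivalent to $\nabla_R$ under $\cN$.

Write the connection as $D-\zeta$, with $\zeta=\xi-\delta$. As $D$ preserves degrees, $\cN$ acts on $\zeta$ by conjugation modulo $\fn$. This preserves $\zeta|_\h-\nu(\zeta|_\fn)=R$, so we may assume $\zeta\in Q+\fL_{\ge0}$. The centralizer of $Q$ is $\mathfrak z=\bigoplus\mathfrak{gl}(V_i)(\!(z^{1/r_i})\!)$. On $\mathfrak z^\perp$ the operator $\ad Q$ is invertible and its inverse strictly raises degrees, because its eigenvalues over a splitting field have poles. Hence the components of $\zeta-Q$ in $\mathfrak z^\perp$ can be removed one degree at a time. We reach $\zeta\in Q+\bigoplus R_i/r_i+\mathfrak z_{>0}$, and the last part is removed by non-resonance. This proves the claim.

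Gauge transformations in $G\zz$ act on polar parts by the coadjoint action, and $z\g\zz\subset\fn$. So the claim gives (1). It also shows that $G\zz$ is transitive on the reduction in (2), whose moment map is therefore onto $O_R$. Suppose that $g\in G\zz$ fixes the polar part of $\xi_R$. By the claim, $ng$ is an automorphism of $\nabla_R$ for some $n\in\cN$. By non-resonance it lies in the centralizer of $R$ in $H$. So $g$ fixes the corresponding point of the reduction, and the moment map is an isomorphism.
\end{proof}

\subsection{Additive moduli spaces}
Fix distinct points $a_1,\dots,a_n\in\C$, adjoint orbits $\cO_1,\dots,\cO_n\subset\g$, and a non-resonant orbit $\cO_\infty\subset\h$. Consider the connections
\[
d-\Big(A_\infty(x)+\sum_j\frac{A_j}{x-a_j}\Big)dx,\qquad A_\infty\in\g[x],\quad A_j\in\overline{\cO}_j,
\]
which have formal type $(\Theta,R)$ at infinity for some $R\in\overline{\cO}_\infty$. The polar part of such a connection at infinity is $xA_\infty+\sum A_j$. By Lemma~\ref{lem:formal}, their moduli space is
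\begin{equation}\label{eq:M}
\M=\Big(\tO(\Theta)\times(\overline\cO_\infty+\epsilon)\times\prod_j(-\overline\cO_j)\Big)\red(G\times H).
\end{equation}
We will see that $\tO(\Theta)$ is affine. For semisimple orbits with generic eigenvalues, the orbits are closed and all these connections are irreducible. Then $\M$ is the smooth open part of the de Rham moduli space where the bundle is trivial. In general we allow orbit closures, as is usual for affine quiver varieties.

\section{An equivariant Darboux theorem}\label{sec:darboux}

A \emph{positively graded space} is an affine space with a linear $\Gm$-action of positive weights. Rational weights are allowed, by passing to a cover of $\Gm$. We use repeatedly the following fact: an equivariant map of positively graded spaces is an isomorphism if its differential at the origin is bijective.

In this section $P$ is an algebraic group, not necessarily reductive, and $\widehat P=P\rtimes\Gm$.

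\begin{lemma}\label{lem:moser}
Let $\widehat P$ act by automorphisms on a unipotent group $\mathcal G$, and linearly on $\Sigma_0$ and $\Sigma_1$, with all $\Gm$-weights positive. For $a=0,1$, let $\omega_a$ be a symplectic form of weight $k$ on $\mathcal G\times\Sigma_a$ which is invariant under $\mathcal G\rtimes P$. Suppose that there is a $\widehat P$-equivariant symplectic isomorphism between the tangent spaces at $o=(1,0)$ which is the identity on $\Lie\mathcal G$. Then there is a $\mathcal G\rtimes\widehat P$-equivariant symplectomorphism $\mathcal G\times\Sigma_0\to\mathcal G\times\Sigma_1$ preserving $o$.
\end{lemma}

\begin{proof}
The linear isomorphism has the form $(X,\sigma)\mapsto(X+a(\sigma),b(\sigma))$. It is the differential of the equivariant isomorphism $(g,\sigma)\mapsto(ge^{a(\sigma)},b(\sigma))$. So we may assume that $\Sigma_0=\Sigma_1=\Sigma$ and that $\alpha=\omega_1-\omega_0$ vanishes at $o$. By invariance it then vanishes along $\mathcal G\times0$.

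The scaling of $\Sigma$ commutes with $\mathcal G\rtimes\widehat P$. The associated homotopy formula gives $\alpha=d\beta$, where $\beta$ is invariant, has weight $k$, and vanishes to second order at $o$. The Pfaffian of $\omega_t=\omega_0+t\alpha$ is homogeneous and its value at $o$ is a nonzero constant, so it is constant. The equation $\iota_{v_t}\omega_t=-\beta$ therefore defines an invariant vector field of weight zero, polynomial in $t$, which vanishes to second order at $o$. It preserves the finite dimensional weight spaces of functions and raises their order of vanishing at $o$. Its flow is thus polynomial, and at time one it pulls $\omega_1$ back to $\omega_0$.
\end{proof}

\begin{lemma}\label{lem:witt}
Let $\widehat P$ act on a symplectic vector space $(T,\omega)$, scaling $\omega$ by a character. Let $I\subset T$ be invariant, and put $I_0=I\cap I^\perp$. Suppose that $I$ has an invariant complement in $T$, and that $I_0$ has one in $I$. Then $T$ is determined by $(I,\omega|_I)$ and the symplectic representation $I^\perp/I_0$, up to an equivariant symplectic isomorphism which is the identity on $I$.
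\end{lemma}

\begin{proof}
Write $T=I\oplus C$ and $I=I_0\oplus I_1$ invariantly. The space $J_0=(C\oplus I_1)^\perp$ is orthogonal to $I_1$ and perfectly paired with $I_0$. Define $\phi:J_0\to I_0$ by $\omega(\phi y,y')=\omega(y,y')$ for $y,y'\in J_0$. Then $J=\{y-\frac12\phi y\}$ is invariant, isotropic and dual to $I_0$. We obtain an orthogonal decomposition $T=I_1\oplus(I_0\oplus J)\oplus S$, with $S\cong I^\perp/I_0$.
\end{proof}

\section{Removing the leading term}\label{sec:step}

\subsection{The centralizer of the leading term}
Let $k=s/r>0$ be the largest degree of the $q_i$, and let $c_i$ be the coefficient of $x^k$ in $q_i$. After replacing the $q_i$ by conjugates, we may assume that $c_i=c_j$ whenever $c_i^r=c_j^r$. For each value $c$ of the $c_i$, put $r(c)=r$ if $c\ne0$ and $r(0)=1$, and let $w_c=z^{1/r(c)}$. Let
\[
\Theta_c=\sum_{c_i=c}d_i\cir{q_i-cx^k},
\]
regarded as an irregular class in the variable $1/w_c$. The constructions of \S\ref{sec:setup} applied to $\Theta_c$ give a space $E_c$, and
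\[
\mathcal V=\bigoplus_cE_c(\!(w_c)\!),\qquad E=\bigoplus_c\bigoplus_{0\le a<r(c)}E_c\,w_c^a .
\]
Thus $H\subset G'=\prod_c\GL(E_c)\subset G$.

Let $\Lambda\in\fL_{-k}$ be the leading term of $Q$. It acts on $E_c(\!(w_c)\!)$ by $kc\,x^k$. It is semisimple, so there is a graded orthogonal decomposition
\[
\fL=\fl\oplus\fm,\qquad \fl=\ker\ad\Lambda=\bigoplus_c\mathfrak{gl}(E_c)(\!(w_c)\!),\qquad \fm=[\Lambda,\fL].
\]
Put $\fn'=\fl_{>0}$, $\fu'=\g'_{>0}$ and $\fl^+=\bigoplus_cw_c\,\mathfrak{gl}(E_c)[\![w_c]\!]$, with groups $\cN'$, $U'$ and $L$. Then $\cN'=U'\ltimes L$, and $U'\subset U$. We set $P=U'H\subset G'$.

On the $c$-th summand of $\fl$, the form $\langle\ ,\ \rangle$ is $r(c)$ times the form attached to $\Theta_c$, and $z\partial_z=r(c)^{-1}w_c\partial_{w_c}$. These factors cancel. So the coadjoint orbit of $Q-\Lambda$ under $\cN'$ is
\[
\Omega'=\prod_c\Omega(\Theta_c)\subset\fl_{(-k,0)} .
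\]

Let $f\in\g_{-k}$ be the constant term of $\Lambda\in\g[x]$. It kills $E_0$. On the other summands it lowers the exponent of $z$ by $k$, up to a nonzero scalar, and it kills the vectors of exponent less than $k$. So it has the Jordan type described after \eqref{eq:euclid}. Complete $f$ to an $\mathfrak{sl}_2$-triple commuting with $G'$, with $e\in\g_k$; we take $e=0$ if $f=0$. The Slodowy slice is $\cS_f=f+\g^e$. The decompositions
\[
\g=\g^f\oplus[e,\g]=\g^e\oplus[f,\g]
\]
are graded and $G'$-stable, and $\g^e$ is dual to $\g^f$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item We have $\fu\cap\fl^+=0$, and $\fu\oplus\fl^+$ has a graded $P$-stable complement $\mathfrak s$ in $\fn$.
\item We have $\g^f_{\ge k}=\fu'_{\ge k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $\fl^+$ maps each $E_cw_c^{r(c)-1}$ into $zE\zz$, and it is determined by these restrictions. If it lies in $\g$, it is therefore zero. So the projection $\fl^+\to z\g\zz$ along $\g$ is injective. This projection is graded and equivariant for the whole group $G'$, although $\fu$ is not $G'$-stable. Since $G'\rtimes\Gm$ is reductive, the image has a graded $G'$-stable complement $\mathfrak s$ in $z\g\zz$. By \eqref{eq:split}, $\fn=\fu\oplus\fl^+\oplus\mathfrak s$.

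(2) Both sides vanish if $k\ge1$, so let $k<1$ and $X\in\g^f_{\ge k}$. The summands of $E$ with $c\ne0$ are generated under $f$ by the vectors of exponent at least $1-k$. These are killed by $X$, because all exponents in $E$ are less than $1$. Also $X(E_0)$ consists of vectors in $\ker f$ of exponent at least $k$, and these lie in $E_0$. Hence $X\in\mathfrak{gl}(E_0)\subset\g'$. The other inclusion is clear.
\end{proof}

Define a representation of $G'$ by
\begin{equation}\label{eq:S}
\bS=\frac{x\g[x]\cap[\Lambda,\fL]}{x\g[x]\cap[\Lambda,\g[x]]},\qquad \omega\big([X,\Lambda],[Y,\Lambda]\big)=-\langle\Lambda,[X,Y]\rangle .
\end{equation}
The form is well defined, since $x\g[x]$ is orthogonal to $\g[x]$. As $\fL_{\le0}\subset\g[x]$, the quotient vanishes in degrees at most $-k$, and
\begin{equation}\label{eq:S2}
\bS=(x\g[x]\cap\fm)_{(-k,0)}\big/\big[\g^f_{(0,k)},\Lambda\big].
\end{equation}
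We will see that $\omega$ is nondegenerate and that $\bS$ is given by \eqref{eq:b}.

\subsection{The normal form}
A bar over a unipotent group or its Lie algebra denotes the quotient by the part of degree at least $k$. Consider the varieties
\[
\mathcal X=\bar\cN\times\big(\Lambda+\fl_{(-k,0)}\big),\qquad \mathcal Y=\bar U\times\big(f+\g^e_{(-k,0)}\big),
\]
where the second factors are understood modulo $\fL_{\ge0}$. Give both the form $d\langle\eta,a^{-1}da\rangle$. It is well defined, because changing the lift of $a$ changes $\langle\eta,a^{-1}da\rangle$ by an exact form.

Both varieties are positively graded spaces, with base points $(1,\Lambda)$ and $(1,f)$: degree $d$ has weight $d$ in the first factor and $k+d$ in the second. The forms have weight $k$. At the base point of $\mathcal X$ the form is
\begin{equation}\label{eq:omega}
\omega\big((X,\eta),(X',\eta')\big)=\langle\eta,X'\rangle-\langle\eta',X\rangle-\langle\Lambda,[X,X']\rangle ,
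\end{equation}
and for $\mathcal Y$ one replaces $\Lambda$ by $f$. The last term has radical $\fl_{(0,k)}$ on $\bar\fn$, and $\g^f_{(0,k)}$ on $\bar\fu$. These radicals are dual to the second factors. So the forms are nondegenerate at the base points, and hence everywhere by homogeneity.

The groups $\cN$ and $U$ act on the left on $\mathcal X$ and $\mathcal Y$, with moment maps $a\eta a^{-1}$. The groups $\bar\cN'$ and $\bar U'$ act on the right, with moment maps $\Lambda-\eta$ and $f-\eta$. The group $P$ acts by conjugation. If $k\ge1$, then $\mathcal Y=T^*U$.

\begin{proposition}\label{prop:normal}
There is a symplectomorphism
\[
\mathcal X\cong\mathcal Y\times T^*\bar L\times\bS
\]
which preserves the base points and is equivariant under $(\bar U\times\bar L)\rtimes P$. On the right-hand side, $\bar U$ acts on $\mathcal Y$ on the left, $\bar L$ acts on $T^*\bar L$ on the right, and $P$ acts by conjugation on all three factors.
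\end{proposition}

\begin{proof}
Let $\mathcal G=\bar U\times\bar L$. The right-hand side is the product of $\mathcal G$ with a positively graded representation of $P$. So is $\mathcal X$. Indeed, by Lemma~\ref{lem:structure}(1), the equivariant map
\[
\mathcal G\times\big(\bar{\mathfrak s}\oplus\fl_{(-k,0)}\big)\to\mathcal X,\qquad (u,l,X,\eta)\mapsto\big(ue^Xl^{-1},\ \Lambda+l\eta l^{-1}\big),
\]
has bijective differential at the origin, so it is an isomorphism.

By Lemma~\ref{lem:moser}, it remains to compare the tangent spaces at the base points. Let $I=\Lie\mathcal G$, viewed as a subspace of either one. In both cases $I$ has an invariant complement, and the form on $I=\bar\fu\oplus\bar\fl^+$ is $-\langle f,[X,X']\rangle$ on $\bar\fu$, extended by zero. Its radical $I_0=\g^f_{(0,k)}\oplus\bar\fl^+$ has the invariant complement $[e,\g]_{(0,k)}$. By Lemma~\ref{lem:witt}, we only need to compare the spaces $I^\perp/I_0$. On the right-hand side this space is $\bS$, since $I$ is coisotropic in the tangent space of $\mathcal Y\times T^*\bar L$.

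On the left-hand side, \eqref{eq:omega} shows that $(X,\eta)\in I^\perp$ if and only if
\[
[X,\Lambda]+\eta\perp\fu\qquad\text{and}\qquad\eta\perp\fl^+ .
\]
Now $[X,\Lambda]\in\fm$ is orthogonal to $\fu'\subset\fu$. So these conditions force $\eta\perp\fu'\oplus\fl^+=\fn'$, that is, $\eta=0$. By \eqref{eq:split}, the remaining condition says that the part of $[X,\Lambda]$ of negative degree lies in $x\g[x]$. The kernel $\bar\fn'$ of $X\mapsto[X,\Lambda]$ is contained in $I_0$. Therefore $X\mapsto[X,\Lambda]$, followed by the projection onto $x\g[x]$, identifies $I^\perp/I_0$ with \eqref{eq:S2}. This map is graded, $P$-equivariant and compatible with the forms. In particular $\bS$ is symplectic, and the two lemmas apply.
\end{proof}

\begin{corollary}\label{cor:orbit}
There is an isomorphism of Hamiltonian $U\rtimes H$-varieties
\[
\Omega(\Theta)\cong(\mathcal Y\times\bS\times\Omega')\red\bar U',
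\]
where $U$ acts on $\mathcal Y$ on the left, $\bar U'$ acts on $\mathcal Y$ on the right and naturally on $\bS\times\Omega'$, and $H$ acts diagonally.
\end{corollary}

\begin{proof}
The reduction $(\mathcal X\times\Omega')\red\bar\cN'=\bar\cN\times_{\bar\cN'}\Omega'$ is a homogeneous Hamiltonian $\cN$-variety. Its moment map $(n,\eta)\mapsto n(\Lambda+\eta)n^{-1}$ is therefore a covering of $\Omega(\Theta)$. It is an isomorphism, because stabilizers in a unipotent group are connected. The moment maps of $H$ agree, since both vanish at $Q$.

The isomorphism of Proposition~\ref{prop:normal} preserves all moment maps, since they agree at the base points. The right action of $u'\in U'$ on $\mathcal X$ is its action by conjugation, composed with the left action of $u'^{-1}$. It thus corresponds to the right action on $\mathcal Y$, together with conjugation on $T^*\bar L\times\bS$. We may now reduce by $\bar\cN'=\bar U'\ltimes\bar L$ in two stages, using $(T^*\bar L\times\Omega')\red\bar L=\Omega'$.
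\end{proof}

\subsection{The multiplicities}
We use square brackets for classes of representations, and put
\[
\Delta=\sum_{c,c'}k\,r(c)\big(r(c')-\delta_{cc'}\big)\,[\Hom(E_{c'},E_c)] .
\]

\begin{lemma}\label{lem:mult}
As a representation of $G'$, we have $[\bS]=\Delta+[\g']-[\g^f]$. Equivalently, $\bS$ has the multiplicities \eqref{eq:b}.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $\bS=\bigoplus\Hom(E_{c'},E_c)\otimes\bS_{cc'}$, where $\bS_{cc'}$ does not depend on the spaces $E_c$. So we may assume that $\Theta=\sum_c\cir{cx^k}$. Then $G'=H$ is a torus and $\fu'=0$. Taking tangent spaces in Proposition~\ref{prop:normal} gives
\[
[\bS]=[\fm_{(0,k)}]-[\g_{(0,k)}]-[\g^e_{(-k,0)}].
\]
By Lemma~\ref{lem:structure}(2), $\g^f_{\ge k}=0$. Hence $\g^e_{\le-k}=0$, and $\ad f:\g_{\ge k}\to\g_{\ge0}$ is injective, so that $[\g^e_{\ge0}]=[\g_{[0,k)}]$. Moreover $[\fm_0]=[\g_0]-[\g']$. It follows that
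\[
[\bS]=[\fm_{[0,k)}]+[\g']-[\g^e].
\]
The class $[\fm_d]$ is unchanged when $d$ is shifted by $1$ or by $k$. So $[\fm_{[0,k)}]=k[\fm_{[0,1)}]=\Delta$. Also $[\g^e]=[\g^f]$, which proves the first formula.

The multiplicity of $\Hom(E_{c'},E_c)$ in $\g^f$ is the dimension of a space of intertwiners between nilpotent operators. It equals $\kappa s^2+\rho^2$ if $c,c'\ne0$. It equals $\min(r,s)$ if exactly one of $c,c'$ is zero, and $1$ if both are. Substituting these values gives \eqref{eq:b}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Put $Z=\bS\times\Omega'$, with moment map $\mu$ for $U'$. The subgroup $U'_{\ge k}$ acts trivially on $Z$, with zero moment map. Put
\[
\mathcal B=f+\g^e_{>-k},\qquad \mathcal A=\mathcal B+\g_{\ge0}.
\]
We induce Corollary~\ref{cor:orbit} to $G$, and use $U$ to set the $\bar U$-coordinate of $\mathcal Y$ equal to $1$. This gives
\begin{equation}\label{eq:ind}
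\tO(\Theta)\cong\big\{(g,\eta,y)\in G\times\mathcal A\times Z\;:\;\eta|_{\fu'}=\mu(y)\big\}\big/\,U'U_{\ge k},
\end{equation}
with the form induced from $T^*G\times Z$. The subgroup $U_{\ge k}$ acts trivially on $Z$ and does not change $\eta|_{\fu'}$.

As in \cite{GG}, we now absorb $U_{\ge k}$. Consider the map of positively graded spaces
\[
U_{\ge k}\times_{U'_{\ge k}}\mathcal B\to\mathcal A,\qquad(u,\eta)\mapsto u\eta u^{-1}.
\]
Its differential is $(X,\sigma)\mapsto[X,f]+\sigma$. This is bijective, by Lemma~\ref{lem:structure}(2) and the decomposition $\g_{\ge0}=[f,\g_{\ge k}]\oplus\g^e_{\ge0}$. So the map is an isomorphism, and \eqref{eq:ind} becomes
\[
\tO(\Theta)\cong\big\{(g,\eta,y)\in G\times\mathcal B\times Z\;:\;\eta|_{\fu'}=\mu(y)\big\}\big/\,U'.
\]
By Lemma~\ref{lem:structure}(2) again, $\g^e_{\le-k}$ is dual to $\fu'_{\ge k}$. So a point of $\cS_f$ lies in $\mathcal B$ if and only if it vanishes on $\fu'_{\ge k}$, and this vanishing is part of the equation $\eta|_{\fu'}=\mu(y)$. We may therefore replace $\mathcal B$ by $\cS_f$:
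\[
\tO(\Theta)\cong\big((G\times\cS_f)\times\bS\times\Omega'\big)\red U',
\]
with $H$ acting diagonally. Finally, $(G\times\cS_f)\times\bS$ is a Hamiltonian $G'$-variety, and $\Ind_{U'}^{G'}\Omega'=\prod_c\tO(\Theta_c)$. The theorem follows from \eqref{eq:frobenius} and Lemma~\ref{lem:mult}.\qed

\medskip
Each $\Theta_c$ has fewer monomials than $\Theta$, so the recursion terminates. Since $G'$ is reductive and acts freely on $G\times\cS_f$, it follows by induction that $\tO(\Theta)$ is smooth and affine.

\section{Nonabelian Hodge diagrams and quiver varieties}\label{sec:diagrams}

\subsection{The core diagram}
Following \cite{BY}, the core diagram $\Gamma_c(\Theta)$ has one vertex of dimension $d_i$ for each $\cir{q_i}$. There are $B_{ij}$ edges between distinct vertices $i,j$, and $B_{ii}/2$ loops at $i$, where
\[
B_{ij}=\sum_{q\in\cir{q_i},\ q'\in\cir{q_j}}\deg(q-q')\;-\;r_ir_j+\delta_{ij},\qquad \deg 0=0 .
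\]
Consider the virtual representation $B(\Theta)=\sum_{i,j}B_{ij}[\Hom(V_j,V_i)]$ of $H$. When all $B_{ij}$ are nonnegative, it is the class of $T^*\Rep(\Gamma_c(\Theta),\mathbf d)$, for any orientation of the graph.

\begin{proposition}\label{prop:edges}
In the notation of Theorem~\ref{thm:A},
\[
B(\Theta)=[\bS]-[\g/\g^f]+\sum_cB(\Theta_c).
\]
\end{proposition}

\begin{proof}
Write $B(\Theta)=\mathrm{Irr}(\Theta)-[\g]+[\h]$, where $\mathrm{Irr}(\Theta)$ collects the sums of the $\deg(q-q')$. The pairs $(q,q')$ with different coefficients of $x^k$ contribute $\Delta$ to $\mathrm{Irr}(\Theta)$. The remaining pairs contribute $\sum_c\mathrm{Irr}(\Theta_c)$. Indeed, each pair for $\Theta_c$ occurs $r(c)$ times, with its degree divided by $r(c)$. Hence $B(\Theta)-\sum_cB(\Theta_c)=\Delta-[\g]+[\g']$, and Lemma~\ref{lem:mult} concludes.
\end{proof}

So the only negative contributions to the diagram are the tangent spaces $\g/\g^f$ of the nilpotent orbits met in the recursion.

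\subsection{Legs}
Let $\cO\subset\mathfrak{gl}(W)$ be the orbit of a matrix $A$. Choose a \emph{marking}, that is, scalars $\xi_1,\dots,\xi_w$ with $\prod_l(A-\xi_l)=0$. The \emph{leg} of $\cO$ is the chain of vertices of dimensions $\rk\prod_{l\le j}(A-\xi_l)$, for $0<j<w$, attached to $W$. By \cite{KP,CB2}, the closure $\overline\cO$ is the affine quiver variety of this chain, framed by $W$, as a Hamiltonian $\GL(W)$-variety. The parameters are the differences $\xi_l-\xi_{l+1}$, and the moment map is shifted by $\xi_1$.

The full diagram $\Gamma$ of \cite{BY,D21} is obtained from the core in two steps. To the vertex $i$ one glues the leg of the $i$-th component of $\cO_\infty$. For each simple pole one adds the leg of $\cO_j$, for a marking with $\xi_1=0$, and joins its first vertex to each vertex $i$ by $r_i$ edges. These legs are those of the monodromies, provided that $0$ and the eigenvalues of $\cO_j$ do not differ by nonzero integers. We denote by $\mathfrak M_\lambda(\Gamma,\mathbf d)$ the affine reduction of $T^*\Rep(\Gamma,\mathbf d)$ by $\prod_v\GL_{d_v}$ at the central value $\lambda$.

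\subsection{Proof of Theorem~\ref{thm:B}}
The slopes $k$ met in the recursion of Theorem~\ref{thm:A} are exactly the numbers $n_jk_j$ attached to the $q_i$. So $\Theta$ is steep if and only if $f=0$ at every step.

\emph{(1) implies (2).} By induction, $\prod_c\tO(\Theta_c)\cong T^*G'\times\mathbb V'$ for some representation $\mathbb V'$ of $H$. As $f=0$, we have $G\times\cS_f=T^*G$, and Theorem~\ref{thm:A} gives
\[
\tO(\Theta)\cong(T^*G\times\bS\times T^*G'\times\mathbb V')\red G'=T^*G\times\mathbb V,\qquad\mathbb V=\bS\oplus\mathbb V'.
\]

\emph{The quiver variety.} By Proposition~\ref{prop:edges} and induction, $[\mathbb V]=B(\Theta)$. So all $B_{ij}$ are nonnegative. A symplectic representation of a reductive group is determined by its underlying representation, hence $\mathbb V\cong T^*\Rep(\Gamma_c(\Theta),\mathbf d)$. Reducing by $G$ in \eqref{eq:M}, we find that $\M$ is the quotient by $H$ of
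\[
\Big\{(v,R,A_1,\dots,A_n)\in\mathbb V\times\overline\cO_\infty\times\prod_j\overline\cO_j\;:\;\mu_{\mathbb V}(v)+R+\epsilon=\sum_jA_j|_\h\Big\}.
\]
Now replace each orbit closure by its leg. As a representation of $H$ we have $E=\bigoplus V_i^{\oplus r_i}$. So the framing of the leg of $\cO_j$ by $E$ gives $r_i$ edges to the vertex $i$. The result is $\mathfrak M_\lambda(\Gamma,\mathbf d)$. Up to sign, the parameter at the core vertex $i$ is $\xi_1+\frac{r_i-1}2$, where $\xi_1$ starts the marking of $R_i$.

\emph{(2) implies (1).} Let $\mathcal Z(\Theta)\subset\Omega(\Theta)$ be the zero level of the moment map of $U$. The zero level of the moment map of $G$ on $\tO(\Theta)$ is $G\times_U\mathcal Z(\Theta)$. If (2) holds, then $\mathcal Z(\Theta)$ is a principal $U$-bundle over $\mathbb V$, so its Euler characteristic $\chi$ equals $1$. We show by induction that $\chi(\mathcal Z(\Theta))$ is even when $\Theta$ is not steep.

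If $k<1$, every point of $\Omega(\Theta)$ restricts to $f\ne0$ on $\fu_k$. So $\mathcal Z(\Theta)$ is empty.

If $k\ge1$, then $\mathcal Y=T^*U$. By Corollary~\ref{cor:orbit}, $\mathcal Z(\Theta)\cong U\times_{U'}\mathcal Z^+$, where $\mathcal Z^+\subset\bS\times\Omega'$ is the zero level for $U'$. As $U/U'$ is an affine space, $\chi(\mathcal Z(\Theta))=\chi(\mathcal Z^+)$. The moment map of $\bS$ is quadratic, so the involution $-1$ of $\bS$ acts on $\mathcal Z^+$. Its fixed locus is $\prod_c\mathcal Z(\Theta_c)$. Therefore
\[
\chi(\mathcal Z(\Theta))\equiv\prod_c\chi(\mathcal Z(\Theta_c))\pmod2 .
\]
Some $\Theta_c$ is not steep, so the product is even.\qed

\begin{example}\label{ex:counter}
Let $\Theta=\cir{x^{5/2}+x^{1/4}}$, with no other pole. Then $N=4$ and $B_{11}=21-16+1=6$, so the diagram is one vertex with three loops. The first step of the recursion has $f=0$, $G'=\GL_2$ and $\bS=T^*\mathfrak{gl}_2$. The second has slope $1/2$, a regular nilpotent $f\in\mathfrak{gl}_2$, and $\bS=0$. For the unique value of $R$ allowed by the trace condition, we get
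\[
\M\cong\big\{(X,Y)\in\mathfrak{gl}_2^2\;:\;[X,Y]\in\cS_f\big\}\cong\big\{(X,Y)\;:\;[X,Y]_{21}=1\big\}/\mathbb G_a .
\]
Since $[X,Y]_{21}=X_{21}(Y_{11}-Y_{22})-Y_{21}(X_{11}-X_{22})$, the last hypersurface is $\mathrm{SL}_2\times\C^4$. So $\M$ has the homotopy type of a $3$-sphere, and it is not the quiver variety $\C^6$.
\end{example}

\begin{remark}
Suppose that the denominator of the exponents of $q_i$ increases only once, at the exponent $s/r$. This is the case when $r_i$ is prime. Then $B_{ii}=(r-1)(s-r-1)$, so $q_i$ is steep exactly when its vertex has no negative loops. For classes made of such factors and of untwisted ones, Theorem~\ref{thm:B} therefore applies whenever the diagram is an honest graph.
\end{remark}

\section{3d mirrors of Argyres--Douglas theories}\label{sec:AD}

\subsection{The data}
The formal data of standard Argyres--Douglas type $A$ of \cite{D26} are of the following form. At infinity,
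\[
\Theta=\cir{q_1}+\dots+\cir{q_m}+n_0\cir0 ,
\]
where the $q_i\in\C[x^{1/r}]$ have degree $k=s/r$, and their leading coefficients have distinct $r$-th powers. The rank is $N=mr+n_0$. There is one simple pole, whose residue lies in a nilpotent orbit $\cO_Y$. Let $h_1\ge h_2\ge\cdots$ be the column heights of its Young diagram, so that $\dim\ker A^j=h_1+\dots+h_j$ for $A\in\cO_Y$. We assume $h_1\le ms$, as is needed for the complementary columns of \cite{D26} to be defined. In \cite{D26} the component of $\cO_\infty$ in $\mathfrak{gl}_{n_0}$ is regular semisimple, but here it may be any non-resonant orbit.

With $\kappa,\rho$ as in \eqref{eq:euclid}, let $\Gamma_+$ be the following graph with dimension vector.
\begin{itemize}
\item There are $m$ vertices of dimension $1$. Any two are joined by $\rho(s-\rho)$ edges, and each carries $(\rho-1)(s-\rho-1)/2$ loops.
\item There is a chain of vertices $0,1,2,\dots$, of dimensions
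\[
v_j=n_0+\sum_{l\le j}(ms-h_l)\quad(j\le\kappa),\qquad v_j=\sum_{l>j}h_l\quad(j>\kappa).
\]
The leg of the component of $\cO_\infty$ in $\mathfrak{gl}_{n_0}$ is glued to the vertex $0$.
\item Each of the first $m$ vertices is joined to the vertex $\kappa$ by $s-\rho$ edges, and to the vertex $\kappa+1$ by $\rho$ edges.
\end{itemize}
Vertices of dimension zero are erased. This is the diagram $\Gamma_+$ of \cite[\S6.2]{D26}, which is identified there with the 3d mirror. In that description, $\kappa+1$ and $\kappa$ are the tame circles at $0$ and $\infty$ for the member of the Fourier orbit with slope $s/\rho$. A column of height $ms$ only adds a redundant entry to the marking of a leg.

\subsection{The Higgs branch of the mirror}
We use the following theorem of Maffei \cite{Maf}, conjectured by Nakajima \cite{Na}. For its equivariance and its compatibility with the symplectic forms, see \cite{HL,Lo12}.

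\begin{theorem}[Maffei]\label{thm:maffei}
Let $f\in\overline\cO_Y$ have $w_j$ Jordan blocks of size $j$. Then $\cS_f\cap\overline\cO_Y$ is isomorphic, as a Hamiltonian $\prod_j\GL_{w_j}$-variety, to the affine quiver variety with zero parameter of the chain $1,2,\dots$, with framings $w_j$ and dimensions $\dim\ker f^j-(h_1+\dots+h_j)$.
\end{theorem}

\begin{theorem}\label{thm:AD}
For these data, of any slope $k>0$, there is a Poisson isomorphism $\M\cong\mathfrak M_\lambda(\Gamma_+,\mathbf d)$, where $\lambda$ is determined by the eigenvalues of $\cO_\infty$.
\end{theorem}

\begin{proof}
If $k\ge1$, then $\kappa=0$ and $\rho=r$. The class $\Theta$ is steep and $\Gamma_+$ is its diagram, so Theorem~\ref{thm:B} applies.

Let $k<1$, so that $\kappa\ge1$. In Theorem~\ref{thm:A} we have $G'=H=(\C^*)^m\times\GL_{n_0}$. Each $\Theta_c$ has rank one or is equal to $n_0\cir0$, so $\prod_c\tO(\Theta_c)=T^*H$. Hence $\tO(\Theta)\cong(G\times\cS_f)\times\bS$. Reducing by $G$ in \eqref{eq:M} gives
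\[
\M\cong\Big(\big(-(\cS_f\cap\overline\cO_Y)\big)\times\bS\times(\overline\cO_\infty+\epsilon)\Big)\red H .
\]
By \eqref{eq:b}, the factor $\bS$ gives the edges and loops between the first $m$ vertices, and nothing else.

The nilpotent $f$ has $m\rho$ blocks of size $\kappa+1$, $m(s-\rho)$ blocks of size $\kappa$, and $n_0$ further blocks of size $1$. So $\dim\ker f^j$ equals $n_0+jms$ for $j\le\kappa$, and $N$ for $j>\kappa$. The dimensions in Theorem~\ref{thm:maffei} are therefore the $v_j$ with $j\ge1$. They are nonnegative, so $f\in\overline\cO_Y$ and that theorem applies.

It remains to see how $H$ acts on the framings. The $i$-th factor $\C^*$ scales $\rho$ dimensions of the framing at $\kappa+1$, and $s-\rho$ dimensions of the framing at $\kappa$. This gives the edges joining the $i$-th vertex to the chain. The factor $\GL_{n_0}$ acts on $n_0$ dimensions of the framing at $1$, and becomes the vertex $0$. Replacing $\overline\cO_\infty$ by its leg, we obtain $\mathfrak M_\lambda(\Gamma_+,\mathbf d)$.
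\end{proof}

\begin{remark}
By \cite{D26}, the quiver $\Gamma_+$ is unchanged by the type I dualities of \cite{BMSSS}. For corresponding values of $\lambda$, dual type I theories therefore have isomorphic additive moduli spaces, although the ranks and slopes of their connections differ.
\end{remark}

\end{document}
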